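\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\SU}{SU}

\title[The degree of the theta map and real multiplication]
{The degree of the theta map in genus two and real multiplication}
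\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a curve $C$ of genus two, the theta map
$\SU_C(r)\dashrightarrow|r\Theta|$ is generically finite by a theorem of
A.~Beauville. Its degree is $1$, $2$ and $30$ for $r=2$, $3$ and $4$, on
every curve. In this article we show that for each $r\geq5$ the degree
depends on the curve. If the Jacobian of $C$ has real multiplication, then
the degree is smaller than for a general curve in all ranks above an explicit
bound, and the difference grows at least exponentially with the rank.

More generally, when the Picard number of the Jacobian jumps in a family of
curves, the degree drops in all large ranks. The only case we leave open is a
jump to a non-simple Jacobian of Picard number two.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus two, and let $\SU_C(r)$
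be the moduli space of semistable bundles of rank $r$ with fixed determinant
and integral slope. Sending a bundle to its theta divisor defines a rational
map $\SU_C(r)\dashrightarrow|r\Theta|$ between two varieties of dimension
$r^2-1$. A.~Beauville proved that this map is generically finite (theorem A of
\cite{Be1}) and asked for its degree (see 4.7 of \cite{Be2}). We denote the
degree by $d_r(C)$, and its value for a general curve by $d_r$.

The equality $d_2(C)=1$ is due to M.~S.~Narasimhan and S.~Ramanan \cite{NR},
and the double cover which gives $d_3(C)=2$ was studied by A.~Ortega
\cite{Or}. From rank four on there are semistable bundles without theta
divisor, the first of which were found by M.~Raynaud \cite{Ra}. C.~Pauly
showed that in rank four they form $16$ reduced points, and deduced that
$d_4(C)=30$ \cite{Pa}. For arbitrary rank, S.~Brivio and A.~Verra described
the general fibre in terms of Brill--Noether loci \cite{BV}. None of the three
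values above depends on $C$. Neither does the self-intersection number of the
determinant line bundle, which would be the degree in the absence of base
points. So one may ask whether Beauville's question has an answer which
depends on $r$ alone.

In this paper we show that this fails in every rank $r\geq5$. The reason is
arithmetic. Assume that the Jacobian of $C$ has a symmetric endomorphism
$\varepsilon$ with $\varepsilon^2-(a-2)\varepsilon+1=0$ for some integer
$a\geq5$, and let $\nu$ be the number of such endomorphisms. We prove that
$d_a-d_a(C)\geq a^2\nu$, and that for all $b\geq1$
\begin{equation}\label{eq-main}
d_{a+b}-d_{a+b}(C)\ \geq\ a^2\,\nu\cdot d_b(C)\cdot\binom{2ab-2}{ab-1}.
\end{equation}
Every real quadratic order contains such a unit $\varepsilon$. Hence each
curve with real multiplication is special for the theta map in all but
finitely many ranks. The same inequality compares the special and the general
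member of any one-parameter family (theorem \ref{thm-main}).

To prove this, we attach to $\varepsilon$ a stable bundle $E$ of rank $a$
without theta divisor. This is Raynaud's construction, applied to a
polarization which is not a multiple of $\Theta$. Our first order computation
at $E$ is the analogue of Pauly's reducedness theorem. Unlike Raynaud's
bundles, $E$ acquires a theta divisor when the curve is deformed in a general
direction. We then study the theta map near $E\oplus G$ for a general bundle
$G$ of rank $b$, after rescaling by a power of the deformation parameter. The
limit of the rescaled maps has an isolated point in the fibre over a reducible
divisor. (The idea to look at fibres over reducible divisors is taken from
\cite{Be1}.) It follows that some points of a general fibre of the theta map
run into the base locus as the curve specializes.

We do not obtain a formula for the numbers $d_r$, and we do not claim that
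\eqref{eq-main} is sharp. Two further cases which remain open are listed in
remark \ref{rem-open}.

Section 2 collects what we need about theta divisors and local degrees. In
section 3 we construct the bundles $E$, and in section 4 we put the theta map
near $E$ into a normal form. Section 5 treats the sums $E\oplus G$. We prove
the main theorem in section 6 and apply it to curves with real multiplication.

\section{Vector bundles and their theta divisors}

Let $K$ be the canonical bundle of $C$. We set $A=\Pic^0(C)$ and denote the
class of the principal polarization by $\Theta$, so that $\Theta^2=2$. Let
$J$ be the dual abelian surface and $\cP$ the normalized Poincar\'e bundle on
$J\times A$. We embed $C$ in $J$ by an Abel--Jacobi map, in such a way that
$\cP$ restricts to a Poincar\'e bundle on $C\times A$. A point $\alpha\in A$
is then a line bundle both on $J$ and on $C$. We have $\cO_C(C)=K$, and the
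isomorphism $A\cong J$ given by $\Theta$ identifies the class of $C$ with
$\Theta$.

We write $\Phi:D^b(J)\to D^b(A)$ for the Fourier--Mukai functor with kernel
$\cP$, and $\Phi^i$ for its cohomology sheaves. It is an equivalence (theorem
2.2 of \cite{Mu}). Sheaves on $C$ are regarded as sheaves on $J$.

Let $E$ be a bundle on $C$ of rank $r$ and degree $r$, so that $\chi(E)=0$.
The line bundle $\Lambda_E=(\det\Phi E)^{-1}$ has class $r\Theta$. It has a
canonical section $\vartheta_E$, which vanishes at $\alpha$ if and only if
$H^0(E\otimes\alpha)\neq0$. If $\vartheta_E\neq0$, its divisor is the
\emph{theta divisor} of $E$. Otherwise we call $E$ a \emph{base point}.

\begin{definition}
Let $U_r(C)$ be the moduli space of semistable bundles of rank $r$ and degree
$r$. Let $\cD_r(C)$ be the smooth variety of effective divisors of class
$r\Theta$ on $A$. Both have dimension $r^2+1$. The \emph{theta map}
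\[
\theta:U_r(C)\dashrightarrow\cD_r(C)
\]
sends a bundle to its theta divisor.
\end{definition}

The line bundle $\Lambda_E$ depends only on $\det E$, and
$\det E\mapsto\Lambda_E$ is a bijection onto the line bundles of class
$r\Theta$. So fixing the determinant gives back the map of the introduction,
and $\theta$ has degree $d_r(C)\geq1$. Note that $d_1(C)=1$.

By a \emph{family} we mean a smooth projective family $\cC\to S$ of curves of
genus two, with a section, over a smooth connected algebraic curve $S$. We fix
a point $0\in S$ and a local coordinate $s$ there. We denote the fibres by
$C_s$, their Jacobians by $A_s$, and the relative moduli space by $\cU_r$. The
function $s\mapsto d_r(C_s)$ is constant outside a finite set. Locally on
$\cU_r$ the spaces $H^0(\Lambda_E)$ form a vector bundle $\cH$ of rank $r^2$,
and the $\vartheta_E$ form a holomorphic section $\vartheta$ of $\cH$, which
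is well defined up to a unit (see \cite{DN}). All local statements refer to
the analytic topology.

\begin{remark}\label{rem-matrix}
Consider a deformation of $E$ over a smooth germ, with $C$ and $\alpha$ fixed.
Its cohomology is computed by a matrix of holomorphic functions
$H^0(E\otimes\alpha)\to H^1(E\otimes\alpha)$ which vanishes at the origin. The
linear part of this matrix is the cup product with the Kodaira--Spencer class.
Its determinant is the value of $\vartheta$ at $\alpha$, up to a unit.
\end{remark}

\begin{remark}\label{rem-degree}
Let $f:X\to Y$ be a holomorphic map from a normal analytic space to a manifold
of the same dimension, and let $x$ be isolated in its fibre. The \emph{local
degree} of $f$ at $x$ is the number of preimages near $x$ of a general point
near $f(x)$. We use three standard facts.
\begin{enumerate}
\item The local degree is at least the multiplicity of $X$ at $x$. Indeed, it
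is the Samuel multiplicity of an ideal contained in the maximal ideal.
\item If $f$ and the value $f(x)$ are perturbed slightly, then the fibre
remains finite near $x$, and the sum of the local degrees of its points near
$x$ does not change.
\item For a dominant rational map between irreducible varieties, the local
degrees at the isolated points of one fibre add up to at most the degree of
the map.
\end{enumerate}
\end{remark}

\section{Special classes and their bundles}

The principal polarization identifies $\NS(A)$ with the group of symmetric
endomorphisms of $A$. If the class $M$ corresponds to $m$, then $m$ has real
eigenvalues $\lambda,\mu$ on the tangent space of $A$, and
\[
M\cdot\Theta=\lambda+\mu,\qquad M^2=2\lambda\mu .
\]
The class is ample if and only if $\lambda,\mu>0$ (see section 5.2 of
\cite{BL}).

\begin{definition}
Let $a\geq5$ be an integer. A class $M\in\NS(A)$ is \emph{special of level
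$a$} if $M\cdot\Theta=a$ and $M^2=2a$.
\end{definition}

The condition says that the characteristic polynomial of $\varepsilon=m-1$ is
$x^2-(a-2)x+1$. As this polynomial is irreducible over $\mathbb Q$, it is
equivalent to $\varepsilon^2-(a-2)\varepsilon+1=0$. For a special class we
have
\[
\lambda+\mu=\lambda\mu=a,\qquad(\lambda-1)(\mu-1)=1,\qquad\lambda,\mu>1 .
\]
In particular $M$ is ample and not proportional to $\Theta$, and $a\Theta-M$
is again special of level $a$. By the Hodge index theorem there are only
finitely many special classes of each level.

Let $M$ now be a line bundle whose class is special of level $a$, and let
$\varphi:A\to J$ be the associated isogeny. It has degree $a^2$. By theorem
2.2 and proposition 3.11 of \cite{Mu} there is a vector bundle $W$ of rank $a$
on $J$ with
\begin{equation}\label{eq-W}
\Phi(W)=M^{-1}\qquad\text{and}\qquad\varphi^*W\cong M^{\oplus a}.
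\end{equation}

\begin{definition}
We call $E=W|_C$ the \emph{special bundle} of $M$.
\end{definition}

Let $\Gamma\subset A$ be the group of points $\beta$ with
$t_\beta^*M\cong M$. It has order $a^2$, and it is also the group of line
bundles on $J$ whose pull-back under $\varphi$ is trivial.

\begin{lemma}\label{lem-special}
Let $E$ be the special bundle of $M$.
\begin{enumerate}
\item $\End W\cong\bigoplus_{\beta\in\Gamma}\beta$, and $E$ is stable of rank
$a$ and degree $a$.
\item For every $\alpha\in A$, the bundles $W\otimes\alpha$ and
$W^\vee(C)\otimes\alpha$ have a one-dimensional space of sections and no
higher cohomology. Restriction to $C$ is bijective on these sections. In
particular $h^0(E\otimes\alpha)=1$, so $E$ is a base point, and
$\Phi^0E=M^{-1}$.
\item $E^\vee\otimes K$ is the special bundle of a line bundle of class
$a\Theta-M$.
\item The special bundles of the line bundles in the class of $M$ are the
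bundles $E\otimes\alpha$. Exactly $a^2$ of them have any given determinant of
degree $a$. Different classes give different bundles.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The bundle $\varphi^*\End W$ is trivial. So $\End W$ comes from a
representation of the abelian group $\ker\varphi$, and it is a sum of line
bundles in $\Gamma$. We have $\Phi(W\otimes\beta)=t_\beta^*\Phi(W)$, hence
$W\otimes\beta\cong W$ for $\beta\in\Gamma$. Thus every $\beta\in\Gamma$
occurs in $\End W$, and comparing ranks we see that it occurs once. It follows
that $E$ is simple.

The curve $\varphi^{-1}(C)$ is ample, so it is a connected \'etale Galois
cover of $C$. The pull-back of $E$ to it is polystable by \eqref{eq-W}. Hence
$E$ is polystable (lemma 3.2.3 of \cite{HL}), and being simple it is stable.
The class $\varphi^*C$ corresponds to $m^2$, so
\[
\deg E=\frac{a\,M\cdot\varphi^*C}{a^2}
=\frac{\lambda\mu^2+\mu\lambda^2}{a}=a .
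\]

(2) The bundle $\varphi^*(W\otimes\alpha)$ is a sum of $a$ ample line bundles
of Euler characteristic $\lambda\mu=a$. The bundle
$\varphi^*(W^\vee(C)\otimes\alpha)$ is a sum of $a$ line bundles whose class
corresponds to $m^2-m$. These are ample, of Euler characteristic
$\lambda\mu(\lambda-1)(\mu-1)=a$. So both bundles on $J$ have no higher
cohomology, and they have Euler characteristic $a\cdot a/a^2=1$. By Serre
duality $W(-C)\otimes\alpha$ and $W^\vee\otimes\alpha$ have cohomology only in
degree two. This gives the statement about the restriction.

(3) We have $E^\vee\otimes K=W^\vee(C)|_C$. By (2),
$\Phi(W^\vee(C))=\Phi^0(E^\vee\otimes K)$ is a line bundle, say $N^{-1}$. By
Serre duality on $C$ the line bundle $\Phi^1E$ has the class of $N$. Hence
$a\Theta=c_1(\Phi^1E)-c_1(\Phi^0E)=N+M$ in $\NS(A)$.

(4) The line bundles in the class of $M$ are its translates, and translating
$M$ by $\alpha$ replaces $W$ by $W\otimes\alpha$. By (1) we have
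$E\otimes\alpha\cong E$ if and only if $\alpha\in\Gamma$. A given determinant
is obtained for $a^4$ values of $\alpha$, hence for $a^4/a^2$ bundles.
Finally, $E$ determines $M$ by (2).
\end{proof}

\section{The theta map near a special bundle}

Since $\vartheta_E=0$ for a special bundle $E$ of level $a$, the derivative of
$\vartheta$ at $E$ is a linear map
\[
\delta:H^1(C,\End E)\to H^0(A,\Lambda_E)
\]
from a space of dimension $a^2+1$ to a space of dimension $a^2$. To compute
it, we use the following case of theorem 2.5 of \cite{PP}, which goes back to
D.~Mumford and G.~Kempf. If $V$ and $V'$ are bundles on $J$ all of whose
twists by $\alpha\in A$ have no higher cohomology, then the multiplication map
\begin{equation}\label{eq-mult}
\bigoplus_{\alpha\in A}H^0(V\otimes\alpha)\otimes H^0(V'\otimes\alpha^{-1})
\to H^0(V\otimes V')
\end{equation}
is surjective.

\begin{lemma}\label{lem-delta}
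The kernel of $\delta$ is $H^1(C,\cO_C)$. Hence its image is a hyperplane.
\end{lemma}

\begin{proof}
All bundles $E\otimes\alpha$ are base points, so $H^1(\cO_C)$ lies in the
kernel. Conversely, let $\delta(\xi)=0$. By remark \ref{rem-matrix} and Serre
duality, $\xi$ is orthogonal to the image of
\[
H^0(E\otimes\alpha)\otimes H^0(E^\vee\otimes K\otimes\alpha^{-1})
\to H^0(\End E\otimes K)
\]
for every $\alpha$. Apply \eqref{eq-mult} to $V=W$ and $V'=W^\vee(C)$, which
is allowed by lemma \ref{lem-special}(2). We find that $\xi$ is orthogonal to
the restriction of $H^0(J,(\End W)(C))$ to $C$. For $\beta\neq0$ the
restriction $H^0(J,\beta(C))\to H^0(C,\beta\otimes K)$ is surjective, because
$H^1(J,\beta)=0$. By lemma \ref{lem-special}(1), $\xi$ is therefore orthogonal
to all trace-free sections of $\End E\otimes K$. This means that
$\xi\in H^1(\cO_C)$.
\end{proof}

Now we let the curve move.

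\begin{definition}
Let $\cC\to S$ be a family. A class in $\NS(A_0)$ \emph{extends} if its
parallel transport lies in $\NS(A_s)$ for all $s$ near $0$.
\end{definition}

The classes which extend form a saturated subgroup of $\NS(A_0)$ containing
$\Theta$. Its rank is the Picard number of $A_s$ for very general $s$.

\begin{proposition}\label{prop-normal}
Let $E$ be a special bundle of level $a$ on $C_0$ whose class does not extend.
Then there are coordinates
$(y,\xi,s)\in\CC^2\times\CC^{a^2-1}\times\CC$ on $\cU_a$ centred at $E$, a
frame $f_1,\dots,f_{a^2}$ of $\cH$ and an integer $e\geq1$ such that
\begin{equation}\label{eq-normal}
\vartheta=\sum_{i=1}^{a^2-1}\xi_if_i+s^ef_{a^2}.
\end{equation}
The points with $\xi=0$ and $s=0$ are the bundles $E\otimes\alpha$ near $E$.
\end{proposition}

\begin{proof}
As $E$ is stable, $\cU_a$ is smooth over $S$ at $E$ and carries a universal
bundle near $E$. Choose a frame such that $f_1,\dots,f_{a^2-1}$ span the image
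of $\delta$ at $E$, and write $\vartheta=\sum\xi_if_i+hf_{a^2}$. By lemma
\ref{lem-delta} the functions $\xi_i$ and $s$ have independent differentials.
Complete them to coordinates $(y,\xi,s)$. The smooth surface $\{\xi=0,s=0\}$
contains the surface of the bundles $E\otimes\alpha$, so the two agree near
$E$. In particular $h(y,0,0)=0$.

We claim that near the origin $h(y,0,s)$ vanishes only for $s=0$. Otherwise
there is a holomorphic map from a disc $\Delta$ to $\{\vartheta=0\}$, centred
at $E$, along which $s$ is not constant. The corresponding bundles $E_t$
satisfy $h^0(E_t\otimes\alpha)\geq1$ for all $\alpha$. After shrinking
$\Delta$ equality holds everywhere, by lemma \ref{lem-special}(2),
semicontinuity and the compactness of $A_0$. By Grauert's theorem the spaces
$H^0(E_t\otimes\alpha)$ form a line bundle on the family of Jacobians over
$\Delta$, and its restriction to $A_0$ is $\Phi^0E=M^{-1}$. As $s$ is an open
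map on $\Delta$, the class of $M$ extends. This is a contradiction.

It follows that $h=s^eh_0+\sum\xi_ih_i$ with $e\geq1$ and a unit $h_0$.
Replace $f_i$ by $f_i+h_if_{a^2}$ for $i<a^2$, and $f_{a^2}$ by $h_0f_{a^2}$.
\end{proof}

\section{Adding a general summand}

In this section $E$ is a special bundle of level $a$, and $G$ is a bundle of
rank and degree $b\geq1$ whose theta divisor $D_2$ is smooth. Being ample,
$D_2$ is irreducible. Hence $G$ is stable, as theta divisors are additive in
exact sequences of bundles of slope one. A determinant is singular at a point
where the matrix has corank at least two, so $h^0(G\otimes\alpha)=1$ for all
$\alpha\in D_2$. Thus $\Phi G=\cG[-1]$ for a line bundle $\cG$ on $D_2$.

The stable bundles $E$ and $G$ are not isomorphic, so $\Ext^1(G,E)$ and
$\Ext^1(E,G)$ have dimension $ab$. For $u\in\Ext^1(G,E)$, $v\in\Ext^1(E,G)$
and $\alpha\in D_2$ the cup product gives maps
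\[
u(\alpha):H^0(G\otimes\alpha)\to H^1(E\otimes\alpha),\qquad
v(\alpha):H^0(E\otimes\alpha)\to H^1(G\otimes\alpha)
\]
between one-dimensional spaces. In this way $u$ and $v$ define sections of
line bundles on $D_2$.

\begin{lemma}\label{lem-nodes}
A general divisor $D_1\in|\Lambda_E|$ is smooth and meets $D_2$ transversally
in $2ab$ points. No nonzero $u$ and no nonzero $v$ vanishes at $ab$ of these
points.
\end{lemma}

\begin{proof}
The first statement holds because $\Lambda_E$ is very ample. As $\Phi$ is an
equivalence, we have
\[
\Ext^1_C(E,G)=\Ext^1_J(W,G)=\Hom(\Phi W,\Phi G[1])=\Hom(M^{-1},\cG).
\]
This isomorphism sends $v$ to the map which it induces on cohomology, that is,
to the section $\alpha\mapsto v(\alpha)$.

Assume that $v\neq0$ vanishes at all points of $D_1\cap D_2$. Then it gives a
nonzero map $M^{-1}(D_1)\to\cG$. The line bundle $M^{-1}(D_1)$ has the ample
class $a\Theta-M$. A general translate of one of its divisors does not contain
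$D_2$. So for general $p\in J$ there is a map
$\cP_p\to M^{-1}(D_1)$ which is nonzero on $D_2$, where
$\cP_p=\cP|_{\{p\}\times A}=\Phi(\cO_p)$. Hence
\[
0\neq\Hom(\cP_p,\cG)=\Ext^1_J(\cO_p,G).
\]
This is impossible for $p\notin C$.

So the evaluations at the $2ab$ points span the dual of the $ab$-dimensional
space $\Ext^1(E,G)$, and some $ab$ of them form a basis. As $D_1$ varies in
the very ample system $|\Lambda_E|$, the monodromy group of $D_1\cap D_2$ is
the full symmetric group (see section III.1 of \cite{ACGH}). Hence the variety
of pairs, consisting of a transversal $D_1$ and a subset of $ab$ points of
$D_1\cap D_2$, is irreducible. To give a basis is a nonempty open condition on
it. For general $D_1$ it therefore holds for every subset.

Finally, $u(\alpha)$ is the Serre dual of $u^\vee(\alpha^{-1})$, where
$u^\vee\in\Ext^1(E^\vee\otimes K,G^\vee\otimes K)$ is the transpose of $u$.
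The bundle $E^\vee\otimes K$ is special by lemma \ref{lem-special}(3), and
$G^\vee\otimes K$ has the smooth theta divisor $(-1)^*D_2$. So the statement
for $u$ follows from the one for $v$.
\end{proof}

Assume now that $E$ and $G$ live on the fibre $C_0$ of a family, and that the
class of $E$ does not extend. We describe $\cU_{a+b}$ near $E\oplus G$ with
Luna's slice theorem \cite{Lu}, as in \cite{La}. The relative deformation
space of $E\oplus G$ is smooth over $S$. The group
$\mathrm{Aut}(E\oplus G)/\CC^*\cong\CC^*$ acts on it. The fixed locus is the
germ of $\cU_a\times_S\cU_b$ at $(E,G)$, and the normal space is
$\Ext^1(G,E)\oplus\Ext^1(E,G)$, with weights $1$ and $-1$. We choose
linearizing coordinates $(y,\xi,z,s,u,v)$. Here $(y,\xi,s)$ restrict on the
fixed locus to the coordinates of proposition \ref{prop-normal}, and $(z,s)$
restrict to coordinates on $\cU_b$. The germ of $\cU_{a+b}$ is the quotient.
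It has coordinates $(y,\xi,z,s,w)$, where $w=u\otimes v$ lies in the cone
\[
Q=\{u\otimes v\}\subset\CC^{ab}\otimes\CC^{ab}
\]
over the Segre variety $\mathbb P^{ab-1}\times\mathbb P^{ab-1}$. This cone is
normal, and its multiplicity at the origin is $\binom{2ab-2}{ab-1}$.

We write $E_y$ and $G_z$ for the bundles on $C_0$ with coordinates $(y,0,0)$
and $(z,0)$. For small $y$ and $z$, the Kodaira--Spencer map identifies the
$u$-directions with $\Ext^1(G_z,E_y)$ and the $v$-directions with
$\Ext^1(E_y,G_z)$.

On the locus $w=0$ the section $\vartheta$ is the product of the sections of
the two summands. So by \eqref{eq-normal} it becomes divisible by $s^e$ after
the substitution
\begin{equation}\label{eq-scale}
\xi=s^e\xi',\qquad w=s^ew' .
\end{equation}
At $s=0$ the quotient is
\begin{equation}\label{eq-limit}
\Big(\sum_i\xi'_if_i+f_{a^2}\Big)\cdot\vartheta_{G_z}+B_{y,z}(w').
\end{equation}
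Here the $f_i$ are evaluated at $E_y$, and $B_{y,z}(u\otimes v)$ is the
quadratic part of $\vartheta$ in $(u,v)$ at $E_y\oplus G_z$.

Let $\alpha$ lie on the theta divisor of $G_z$. Then the matrix of remark
\ref{rem-matrix} for $E_y\oplus G_z$ has size two, and its linear part in
$(u,v)$ is
\[
\begin{pmatrix}0&u(\alpha)\\ v(\alpha)&0\end{pmatrix}.
\]
The first term of \eqref{eq-limit} vanishes at $\alpha$. Hence for
$w'=u\otimes v$ we obtain:
\begin{equation}\label{eq-uv}
\text{the section \eqref{eq-limit} vanishes at $\alpha$}
\quad\Longleftrightarrow\quad u(\alpha)\,v(\alpha)=0 .
\end{equation}

Now take $D_1\in|\Lambda_E|$ general. Then lemma \ref{lem-nodes} holds, and
$D_1$ has an equation $\sum\xi^0_if_i+f_{a^2}$ for a unique
$\xi^0\in\CC^{a^2-1}$. Let $X$ be a small neighbourhood of the point
$x=(0,\xi^0,0,0)$ in the space with coordinates $(y,\xi',z,w')$, where
$w'\in Q$. At $x$ the section \eqref{eq-limit} is nonzero, with divisor
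$D_1+D_2$. So the divisor of $\vartheta/s^e$ defines a holomorphic family of
maps
\[
F_s:X\to\cD_{a+b}(C_s)
\]
for small $s$, with $F_0(x)=D_1+D_2$. For $s\neq0$ the substitution
\eqref{eq-scale} embeds $X$ as an open subset of $U_{a+b}(C_s)$, and $F_s$ is
the theta map on this subset.

\begin{proposition}\label{prop-isolated}
Assume that $G$ is an isolated point of $\theta^{-1}(D_2)$. Then $x$ is
isolated in its fibre under $F_0$, and the local degree of $F_0$ at $x$ is at
least $\binom{2ab-2}{ab-1}$.
\end{proposition}

\begin{proof}
Assume that $x_k=(y_k,\xi'_k,z_k,w'_k)\neq x$ is a sequence in the fibre which
converges to $x$. Let $D^k$ be the theta divisor of $G_{z_k}$. These divisors
converge to $D_2$, so they are smooth and irreducible for large $k$. After
passing to a subsequence there are two cases.

Let $w'_k=0$ for all $k$. By \eqref{eq-limit} the divisor $D^k$ is a component
of $D_1+D_2$, so $D^k=D_2$ for large $k$. Hence $z_k=0$ for large $k$, by our
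assumption on $G$. The other factor in \eqref{eq-limit} then has divisor
$D_1$. So $\Lambda_{E_{y_k}}\cong\Lambda_E$, that is,
$\det E_{y_k}\cong\det E$. By lemma \ref{lem-special}(4) this forces $y_k=0$
for large $k$. But then $\xi'_k=\xi^0$ and $x_k=x$, a contradiction.

Let $w'_k=u_k\otimes v_k\neq0$ for all $k$. For large $k$ the curve $D^k$
meets $D_1$ in $2ab$ points, which converge to the $2ab$ distinct points of
$D_1\cap D_2$. The section \eqref{eq-limit} vanishes on $D_1$. So by
\eqref{eq-uv} each of these points is a zero of $u_k$ or of $v_k$. After
passing to a subsequence, either every $u_k$ or every $v_k$ vanishes at $ab$
of them, and the limits of these $ab$ points do not depend on $k$. Scale these
vectors to length one and take a limit. We get a nonzero $u$ or $v$ which
vanishes at $ab$ points of $D_1\cap D_2$. This contradicts lemma
\ref{lem-nodes}.

So $x$ is isolated. As $X$ is open in the product of $Q$ and an affine space,
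the bound for the local degree follows from remark \ref{rem-degree}(1).
\end{proof}

\section{Curves with real multiplication}

We are now ready to compare the degrees in a family.

\begin{theorem}\label{thm-main}
Let $\cC\to S$ be a family, let $a\geq5$, and let $\nu$ be the number of
special classes of level $a$ on $A_0$ which do not extend. Then for general
$s\in S$ we have
\[
d_a(C_s)\geq d_a(C_0)+a^2\nu .
\]
Moreover, for each $b\geq1$ and general $s\in S$ we have
\[
d_{a+b}(C_s)\geq d_{a+b}(C_0)+a^2\,\nu\cdot d_b(C_0)\cdot\binom{2ab-2}{ab-1}.
\]
\end{theorem}

\begin{proof}
Let $b\geq1$ and $r=a+b$. Choose a general divisor $D_2\in\cD_b(C_0)$. It is
smooth, and it is the theta divisor of exactly $d_b(C_0)$ bundles $G$. Fix a
determinant of degree $a$, and let $\Lambda$ be the corresponding line bundle
on $A_0$. By lemma \ref{lem-special}(4) the $\nu$ classes give $a^2\nu$
special bundles $E$ with $\Lambda_E=\Lambda$. Choose $D_1\in|\Lambda|$ general
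for all of the finitely many pairs $(E,G)$. The points $E\oplus G$ are
distinct, since $G$ has a theta divisor and $E$ does not. For each pair we
take the maps $F_s:X\to\cD_r(C_s)$ of section 5. We choose the sets $X$ so
small that for small $s$ their images lie in disjoint neighbourhoods of the
points $E\oplus G$.

The varieties $\cD_r(C_s)$ form a smooth family, which we trivialize near
$D_1+D_2$. Choose $D\in\cD_r(C_0)$ general and close to $D_1+D_2$, and let
$D_s\in\cD_r(C_s)$ be the corresponding divisors. For small $s\neq0$ we find
two kinds of isolated points in $\theta^{-1}(D_s)$.

First, $D$ is the theta divisor of $d_r(C_0)$ stable bundles on $C_0$, and
$\theta$ is a local isomorphism at each of them. By the implicit function
theorem they deform to $d_r(C_0)$ points of $\theta^{-1}(D_s)$.

Second, proposition \ref{prop-isolated} and remark \ref{rem-degree}(2) show
that for each pair $(E,G)$ the fibre $F_s^{-1}(D_s)$ has isolated points of
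total local degree at least $\binom{2ab-2}{ab-1}$.

By \eqref{eq-scale}, every limit of points of the second kind for $s\to0$ has
the form $E_y\oplus G_z$, so it is a base point. The limits of the points of
the first kind are not base points. Hence the two kinds are distinct for small
$s$. By remark \ref{rem-degree}(3) the inequality holds for all small
$s\neq0$, and therefore for general $s\in S$.

For $r=a$ we argue in the same way without the summand $G$. We substitute
$\xi=s^e\xi'$ in \eqref{eq-normal} and divide by $s^e$. The limit map $F_0$
sends $(y,\xi')$ to the divisor of $\sum\xi'_if_i+f_{a^2}$. By lemma
\ref{lem-special}(4) the point $(0,\xi^0)$ is isolated in the fibre over
$D_1$. So each of the $a^2\nu$ bundles $E$ contributes at least one point of
the second kind.
\end{proof}

We say that $C$ has \emph{real multiplication} by an order in a real quadratic
field if this order acts on $A$ by symmetric endomorphisms.

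\begin{corollary}\label{cor-rm}
Assume that $C$ has real multiplication by an order which contains a unit of
norm $1$ and trace $t\geq3$. Then $d_r(C)<d_r$ for all $r\geq t+2$. Inequality
\eqref{eq-main} holds with $a=t+2$, and we have $\nu\geq2$.
\end{corollary}

\begin{proof}
If $\varepsilon$ is the unit, then $1+\varepsilon$ and $1+\varepsilon^{-1}$
are two special classes of level $t+2$. The moduli space of curves of genus
two is irreducible. So there is a family with $C_0=C$ which also contains a
very general curve. For this family only the multiples of $\Theta$ extend, and
$d_r(C_s)=d_r$ for general $s$. Now apply theorem \ref{thm-main}.
\end{proof}

\begin{corollary}
The function $C\mapsto d_r(C)$ is constant if and only if $r\leq4$.
\end{corollary}

\begin{proof}
It is constant for $r\leq4$ by \cite{NR}, \cite{Or} and \cite{Pa}. The curve
$y^2=x^5+1$ has an automorphism $\zeta$ of order five with rational quotient.
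The endomorphism $\varepsilon=(\zeta+\zeta^{-1})^2$ of its Jacobian is
symmetric and satisfies $\varepsilon^2-3\varepsilon+1=0$. So corollary
\ref{cor-rm} applies for all $r\geq5$.
\end{proof}

\begin{example}
For the curve $y^2=x^5+1$ we can take $a=5$, so that $a^2\nu\geq50$. Using
$d_1(C)=d_2(C)=1$ and $d_3(C)=2$, inequality \eqref{eq-main} gives
\begin{align*}
d_6-d_6(C)&\geq50\cdot\tbinom{8}{4}=3\,500,\\
d_7-d_7(C)&\geq50\cdot\tbinom{18}{9}=2\,431\,000,\\
d_8-d_8(C)&\geq100\cdot\tbinom{28}{14}=4\,011\,660\,000.
\end{align*}
\end{example}

The degree drops again when a curve with real multiplication is specialized
further. We write $\rho$ for the Picard number.

\begin{corollary}\label{cor-picard}
Let $\cC\to S$ be a family with $\rho(A_0)>\rho(A_s)$ for very general $s$.
Assume that $A_0$ is simple or that $\rho(A_0)\geq3$. Then for all
sufficiently large $r$ we have $d_r(C_0)<d_r(C_s)$ for general $s$.
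\end{corollary}

\begin{proof}
The quadratic form $q(L)=(L\cdot\Theta)^2-2L^2$ is the discriminant of the
characteristic polynomial of $L$. By the Hodge index theorem it is positive
definite on $\NS(A_0)/\ZZ\Theta$. We first find a class $L$ which does not
extend and for which $q(L)$ is not a square.

By assumption there is a class $L_0$ which does not extend. If $q(L_0)$ is a
square, then the corresponding endomorphism has two distinct integral
eigenvalues, and $A_0$ is not simple. So for simple $A_0$ we can take $L=L_0$.
If $\rho(A_0)\geq3$, choose $L_1$ linearly independent of $\Theta$ and $L_0$.
The quadratic polynomial $k\mapsto q(L_0+kL_1)$ has no real root. So it is not
the square of a polynomial, and its value is a non-square for infinitely many
integers $k$. At most one of the classes $L_0+kL_1$ extends, because the
classes which extend form a saturated subgroup not containing $L_0$. This
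gives $L$ in the second case.

Let $\ell$ be the endomorphism corresponding to $L$. Then $\ZZ[\ell]$ is an
order in a real quadratic field. By Dirichlet's unit theorem it contains a
unit $\varepsilon=i+j\ell$ of norm $1$ and trace $t\geq3$, and necessarily
$j\neq0$. The class $(1+i)\Theta+jL$ is special of level $t+2$ and does not
extend. Hence theorem \ref{thm-main} applies for all $r\geq t+2$.
\end{proof}

\begin{remark}\label{rem-open}
A non-simple Jacobian of Picard number two has no special classes, so our
argument says nothing about such curves. We also do not know whether
$\rho(A)=1$ implies that $d_r(C)=d_r$ for all $r$.
\end{remark}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris,
\emph{Geometry of algebraic curves I}, Springer, 1985.

\bibitem[Be1]{Be1} A.~Beauville, \emph{Vector bundles and theta functions on
curves of genus 2 and 3}, Amer. J. Math. \textbf{128} (2006), 607--618.

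\bibitem[Be2]{Be2} A.~Beauville, \emph{Vector bundles on curves and theta
functions}, arXiv:math/0502179.

\bibitem[BL]{BL} C.~Birkenhake and H.~Lange, \emph{Complex abelian varieties},
second edition, Springer, 2004.

\bibitem[BV]{BV} S.~Brivio and A.~Verra, \emph{The Brill--Noether curve of a
stable vector bundle on a genus two curve}, arXiv:math/0510256.

\bibitem[DN]{DN} J.-M.~Drezet and M.~S.~Narasimhan, \emph{Groupe de Picard des
vari\'et\'es de modules de fibr\'es semi-stables sur les courbes
alg\'ebriques}, Invent. Math. \textbf{97} (1989), 53--94.

\bibitem[HL]{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli
spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem[La]{La} Y.~Laszlo, \emph{Local structure of the moduli space of
vector bundles over curves}, Comment. Math. Helv. \textbf{71} (1996),
373--401.

\bibitem[Lu]{Lu} D.~Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France
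\textbf{33} (1973), 81--105.

\bibitem[Mu]{Mu} S.~Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with
its application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981),
153--175.

\bibitem[NR]{NR} M.~S.~Narasimhan and S.~Ramanan, \emph{Moduli of vector
bundles on a compact Riemann surface}, Ann. of Math. \textbf{89} (1969),
14--51.

\bibitem[Or]{Or} A.~Ortega, \emph{On the moduli space of rank 3 vector bundles
on a genus 2 curve and the Coble cubic}, J. Algebraic Geom. \textbf{14}
(2005), 327--356.

\bibitem[PP]{PP} G.~Pareschi and M.~Popa, \emph{Regularity on abelian
varieties I}, J. Amer. Math. Soc. \textbf{16} (2003), 285--302.

\bibitem[Pa]{Pa} C.~Pauly, \emph{Rank four vector bundles without theta
divisor over a curve of genus two}, arXiv:0804.3001.

\bibitem[Ra]{Ra} M.~Raynaud, \emph{Sections des fibr\'es vectoriels sur une
courbe}, Bull. Soc. Math. France \textbf{110} (1982), 103--125.

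\end{thebibliography}

\end{document}
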